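\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\k{\Bbbk}
\def\ot{\otimes}
\def\eps{\epsilon}
\def\Z{\mathbb Z}
\def\I{\mathbb I}
\def\B{\mathcal B}
\def\Bt{\widetilde{\mathcal B}}
\def\mA{\mathcal A}
\def\mE{\mathcal E}
\def\mH{\mathcal H}
\def\mT{\mathcal T}
\def\Gc{\mathcal G}
\def\Ss{\mathcal S}
\def\ug{\mathfrak u}
\def\bl{\boldsymbol\lambda}
\newcommand\id{\operatorname{id}}
\newcommand\gr{\operatorname{gr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Alg{\operatorname{Alg}}
\allowdisplaybreaks

\begin{document}

\title[Liftings of Cartan type A]{Liftings of Nichols algebras of Cartan type A\\ via obstruction theory}
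\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch, Angiono and Garc\'ia Iglesias described by generators and relations the liftings of the Nichols algebras of Cartan type $A$ over a cosemisimple Hopf algebra, and showed that they are cocycle deformations. When the parameter has order $2$ or $3$, their proof rests on long computations with commutators. We give a short proof that covers all orders. The cleft objects exist because the third cohomology of the Nichols algebra vanishes in the relevant degrees. The relations of the liftings are obtained by applying an invariant functional to the coaction, which discards most terms by their weight. Some coefficients in the original formulae are corrected along the way.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The general context}
Let $\k$ be an algebraically closed field of characteristic zero, $\xi\in\k$ a root of unity of order $N\ge2$, and $\I=\{1,\dots,\theta\}$. Our data are:
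\begin{itemize}
\item[$\circ$] A cosemisimple Hopf algebra $H$.
\item[$\circ$] A Yetter-Drinfeld module $V=\bigoplus_{i\in\I}\k x_i$ over $H$, where $H$ coacts on $x_i$ by $g_i\in G(H)$ and acts by $\chi_i\in\Alg(H,\k)$. The scalars $q_{ij}=\chi_j(g_i)$ satisfy
\end{itemize}
\begin{equation}\label{eq:braiding}
q_{ii}=\xi,\qquad q_{ij}q_{ji}=\xi^{-1}\ \text{ if }|i-j|=1,\qquad q_{ij}q_{ji}=1\ \text{ if }|i-j|>1.
\end{equation}
Thus $V$ is a principal realization of a braiding of Cartan type $A_\theta$. Let $\B$ be its Nichols algebra, $\mH=\B\#H$ and $\mT=T(V)\#H$. A \emph{lifting} of $V$ is a Hopf algebra $L$ whose coradical filtration has $\gr L\simeq\mH$.

For $N>3$ and $H$ the group algebra of a finite abelian group, the liftings were found in \cite[\S6]{AS}. Type $A_2$ with $N\le3$ was treated in \cite{BDR,He}. The complete answer is \cite[Theorems 1.6, 1.8 and 1.10]{AAG}, and the purpose of this note is to give a simpler proof of these theorems.

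Later work goes in other directions. By a case-by-case analysis, \cite{AG} proves that all liftings of diagonal type are cocycle deformations; it refers to \cite{AAG} for the explicit relations in type $A$. The geometric method of \cite{BGM} recovers the liftings of \cite{AS} for $N$ prime to $210$, where the quantum Serre relations are not deformed. The cocycles of type $A_2$ are computed in \cite{Sa}.

\subsection{The main result}\label{subsec:main}
We grade $T(V)$ by $\Z^\theta$, with $|x_i|=\alpha_i$, and extend $g_i$, $\chi_i$ multiplicatively to $g_\alpha$, $\chi_\alpha$, $\alpha\in\Z^\theta$. Put $q(\alpha,\beta)=\chi_\beta(g_\alpha)$ and $[u,v]_c=uv-q(|u|,|v|)vu$. The positive roots are $(i,l)=\alpha_i+\dots+\alpha_l$, $i\le l$. We write
\[
x_{(i,i)}=x_i,\quad x_{(i,l)}=[x_i,x_{(i+1,l)}]_c,\quad x_{ij}=[x_i,x_j]_c,\quad x_{iij}=[x_i,x_{ij}]_c .
\]
By \cite[\S6]{AS} for $N>2$ and \cite{AD} for $N=2$, the ideal defining $\B$ is generated by $\Gc=\Gc_0\sqcup\Gc_1$. Here $\Gc_1=\{x_{(i,l)}^N: i\le l\}$, and $\Gc_0$ consists of the elements $x_{ij}$, $i<j-1$, together with
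\[
x_{iij},\ |i-j|=1,\ \text{ if }N>2;\qquad [x_{(i-1,i+1)},x_i]_c,\ 1<i<\theta,\ \text{ if }N=2.
\]

For $r\in\Gc$ put $g_r=g_{|r|}$ and $\chi_r=\chi_{|r|}$. A family $\bl=(\lambda_r)\in\k^{\Gc}$ is \emph{admissible} if $\lambda_r=0$ whenever $\chi_r\ne\eps$. It is \emph{normalized} if $\lambda_r=0$ whenever $g_r=1$. The entries attached to $x_{ij}$, $x_{iij}$, $[x_{(i-1,i+1)},x_i]_c$ and $x_{(i,l)}^N$ are denoted by $\lambda_{ij}$, $\lambda_{iij}$, $\nu_i$ and $\mu_{(i,l)}$. In an admissible family, $\lambda_{ij}=0$ unless $N=2$, and $\lambda_{iij}=0$ unless $N=3$; see \S\ref{subsec:active}.

Set $\kappa=1-\xi^{-1}$. The following conventions for empty intervals make the formulae uniform:
\begin{equation}\label{eq:empty}
(l+1,l)=0,\qquad x_{(l+1,l)}=\kappa^{-1},\qquad \mu_{(l+1,l)}=\kappa^{-N}.
\end{equation}
In $\mT$ we write $a_i,a_{ij},a_{(i,l)},\dots$ for $x_i,x_{ij},x_{(i,l)},\dots$

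\subsubsection{The deforming elements}
Fix an admissible $\bl$. For $i<j-1$ and $j+2s\le\theta$ define
\[
d_{ij}(0)=2\lambda_{ij},\qquad d_{ij}(s)=q_{ij}\sum_{0\le t<s}d_{i,j+1}(t)\,d_{j,j+2t+2}(s-t-1),\quad s>0.
\]
Let $\zeta_{(i,i-1)}=\kappa^{-1}$, $\zeta_{(i,i)}=a_i$ and, for $i<l$,
\begin{equation}\label{eq:zeta}
\zeta_{(i,l)}=[a_i,\zeta_{(i+1,l)}]_c+\sum_{\substack{j\ge i+2,\ s\ge0\\ j+2s=l}}d_{ij}(s)\,\chi_{(i+1,j-1)}(g_i)\,\zeta_{(i+1,j-1)}\,g_ig_{(j,l)},
\end{equation}
where $\zeta_{(i+1,l)}$ is given degree $(i+1,l)$ in the bracket. Thus $\zeta_{(i,l)}=a_{(i,l)}$ if $N>2$.

For fixed $i\le l$ put $t_p=\zeta_{(i,p)}g_{(p+1,l)}$, $i-1\le p\le l$. Let $\varsigma_{(i,l)}=0$ if $N\ne3$. If $N=3$, let
\begin{multline}\label{eq:varsigma}
\varsigma_{(i,l)}=\kappa^5\sum_{p=i-1}^{l-2}\lambda_{p+2,p+2,p+1}\,\mu_{(p+3,l)}\,\chi_{p+2}(g_{(p+3,l)})\\
\times\Big(t_pt_{p+1}t_{p+2}+\chi_{(p+3,l)}(g_{(p+1,l)})\,t_pt_{p+2}t_{p+1}+t_{p+2}t_pt_{p+1}\Big).
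\end{multline}

\subsubsection{The liftings}
We define $\ug(\bl)$ by imposing on $\mT$ one relation for each element of $\Gc$:
\begin{align}
a_{ij}&=\lambda_{ij}(1-g_ig_j);\label{eq:rel1}\\
a_{iij}&=\lambda_{iij}(1-g_i^2g_j)\qquad (N>2);\label{eq:rel2}\\
[a_{(i-1,i+1)},a_i]_c&=\nu_i(1-g_{i-1}g_i^2g_{i+1})\label{eq:rel3}\\
&\quad-4q_{i-1,i}\lambda_{i-1,i+1}\mu_{(i,i)}(1-g_i^2)g_{i-1}g_{i+1}\qquad (N=2);\notag\\
\zeta_{(i,l)}^N&=\mu_{(i,l)}(1-g_{(i,l)}^N)\label{eq:rel4}\\
&\quad-\sum_{i\le p<l}C_p\,\mu_{(p+1,l)}\,\zeta_{(i,p)}^N\,g_{(p+1,l)}^N-\varsigma_{(i,l)}.\notag
\end{align}
Here $C_p=\kappa^N\chi_{(i,p)}(g_{(p+1,l)})^{N(N-1)/2}$.

\begin{theorem}\label{thm:main}
For every admissible $\bl$, the algebra $\ug(\bl)$ is a Hopf algebra quotient of $\mT$, a lifting of $V$, and a cocycle deformation of $\B\#H$. Conversely, each lifting of $V$ is isomorphic to $\ug(\bl)$ for some admissible and normalized $\bl$.
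\end{theorem}

\begin{proof}
The vanishing result of Proposition \ref{pro:tor} allows us to construct, in Proposition \ref{pro:cleft}, a comodule algebra over $\mH$ in which each $r\in\Gc$ takes the value $\lambda_r$. Proposition \ref{pro:lift} identifies the associated cocycle deformation with $\ug(\bl)$. The converse is Proposition \ref{pro:exhaust}.
\end{proof}

\begin{rem}
The parameters and the relations \eqref{eq:rel1}--\eqref{eq:rel3} are those of \cite{AAG}. When $N\ne3$, substituting for $\zeta_{(i,p)}^N$ its value in \eqref{eq:rel4} gives the recursion that defines the elements $\mathtt u_{(i\,l)}$ of \emph{loc.~cit.} When $N=3$, moving the group-likes to the right in \eqref{eq:varsigma} gives their terms $h_{il}$ (from $p=i-1$, using \eqref{eq:rel2}) and $\varsigma^p$ (from $p\ge i$). Our statement corrects the formulae printed in the arXiv version of \cite{AAG} in three places.
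\begin{enumerate}
\item For $N=2$, the summands of \eqref{eq:zeta} with $s>0$ carry there an extra factor $2$. The empty root vector is taken there to be $1$, whereas the case $j=l$ of \eqref{eq:column} requires $1/2$.
\item For $N=3$, the numerical factors of the $\varsigma^p$ and of $h_{i,i+1}$ are different. For instance, we obtain $\varsigma_{(1,2)}=\kappa\xi^2\lambda_{112}\lambda_{221}(1-g_1^2g_2)g_1g_2^2$ in $\ug(\bl)$, and the factor $\kappa$ is lost in the rank two example of \cite[\S5.2]{AAG}.
\item For $N=3$, the whole value of $a_{(i,p)}^3$ must be substituted in \eqref{eq:rel4}, including $\varsigma_{(i,p)}$.
\end{enumerate}
\end{rem}

\subsection{The strategy and its sources}
Passing from cleft objects to liftings by means of the left coaction, and proving exhaustion with skew-primitive elements, is the method of \cite{AAGMV,AAG}, which builds on \cite{Ma}. The elements $\zeta_{(i,l)}$ and the identities of \S\ref{sec:technical} also come from \cite{AAG}; we prove the few that we need. The obstruction argument is that of Gerstenhaber \cite{Ge}. Hochschild cohomology was applied to liftings in \cite{GM,MW}, and the vanishing of a third cohomology group of Nichols algebras is used for another purpose in \cite{AAM}.

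The simplification lies in three steps.
\begin{itemize}
\item[$\circ$] The Diamond Lemma verification ($N=2$) and the explicit representations ($N=3$) of \cite{AAG} are replaced by Proposition \ref{pro:tor}, a statement about the undeformed algebra.
\item[$\circ$] The right coaction on the powers of root vectors is not computed. A count of degrees suffices, see Step 2 of Proposition \ref{pro:cleft}.
\item[$\circ$] The left coaction is only evaluated against an invariant functional. Hence we need neither intermediate cleft objects nor commutation rules for the root vectors of the liftings.
\end{itemize}
No result of \cite{AAGMV,AAG,AG} is used.

\section{Preliminaries}

\subsection{Conventions}
The \emph{height} of $\alpha=\sum m_i\alpha_i$ is $\sum m_i$, and its \emph{support} is $\{i:m_i\ne0\}$. Let $Q(\alpha)=\sum m_i^2-\sum m_im_{i+1}$ and $\langle\alpha,\beta\rangle=Q(\alpha+\beta)-Q(\alpha)-Q(\beta)$. By \eqref{eq:braiding},
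\[
q(\alpha,\alpha)=\xi^{Q(\alpha)},\qquad q(\alpha,\beta)q(\beta,\alpha)=\xi^{\langle\alpha,\beta\rangle}.
\]
The form $Q$ equals $1$ on roots. On the degrees of $x_{ij}$, $x_{iij}$, $[x_{(i-1,i+1)},x_i]_c$ and $x_{(i,l)}^N$ it equals $2$, $3$, $2$ and $N^2$. Therefore
\begin{equation}\label{eq:notxi}
\chi_r(g_r)\neq\xi\qquad\text{for all }r\in\Gc.
\end{equation}

An element $v$ of an $H$-module has \emph{weight} $\chi$ if $h\cdot v=\chi(h)v$ for all $h$. On $\mT$ and on liftings we use the adjoint action. The Yetter-Drinfeld condition reads $\chi_\alpha(h_{(1)})g_\alpha h_{(2)}=h_{(1)}g_\alpha\chi_\alpha(h_{(2)})$. It shows that the $g_i$ commute, that the $\chi_i$ commute, and that $g_\alpha$ is central in $H$ if $\chi_\alpha=\eps$.

By induction, $d_{ij}(s)=0$ unless $\chi_i\chi_{(j,j+2s)}=\eps$. So $\zeta_{(i,l)}$ is a combination of elements $wg_\gamma$, with $\chi_\gamma=\eps$ and $w$ a word of degree $(i,l)-\gamma$. In particular it has weight $\chi_{(i,l)}$. In the same way, the relation of $\ug(\bl)$ attached to $r$ has weight $\chi_r$.

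In a quotient of $T(V)$, brackets are formed with the degrees that the expressions have in $T(V)$. Changing the degree of the second argument by some $\gamma$ with $\chi_\gamma=\eps$ has no effect. We have
\begin{equation}\label{eq:jacobi}
[[u,v]_c,w]_c=[u,[v,w]_c]_c+q(|v|,|w|)[u,w]_cv-q(|u|,|v|)v[u,w]_c.
\end{equation}

\subsection{Nichols and pre-Nichols algebras}\label{subsec:pre}
Order the positive roots $(i,j)$ lexicographically. Let $\Bt$ be the algebra with generators $x_{(i,j)}$ and relations, for $(i,j)<(k,l)$,
\begin{equation}\label{eq:comm}
[x_{(i,j)},x_{(k,l)}]_c=\begin{cases}
x_{(i,l)},&k=j+1,\\
\kappa\,\chi_{(k,j)}(g_{(i,j)})\,x_{(k,j)}x_{(i,l)},&i<k\le j<l,\\
0,&\text{otherwise.}\end{cases}
\end{equation}
This is the positive part of the multiparameter quantum group of type $A_\theta$. We use the following classical facts \cite[\S6]{AS}; see also \cite{AD,An}. The monomials in the $x_{(i,j)}$ with factors in decreasing order form a basis of $\Bt$, and $\Bt$ is a braided Hopf algebra quotient of $T(V)$. Both facts amount to Laurent polynomial identities in the $q_{ij}$, so the case $N=2$ follows from the case $N>2$ by Zariski density.

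The elements of $\Gc_0$ vanish in $\Bt$. Let $Z$ be the subalgebra generated by the $x_\beta^N$, $\beta$ a positive root. Then
\begin{equation}\label{eq:Z}
x_kx_\beta^N=\chi_\beta^N(g_k)\,x_\beta^Nx_k,\qquad \Delta(Z)\subseteq Z\ot Z.
\end{equation}
Both statements follow from the quantum binomial formula. Indeed, \eqref{eq:comm} shows that $[x_\beta,[x_\beta,x_k]_c]_c=0$ if $\beta<\alpha_k$, that $[[x_k,x_\beta]_c,x_\beta]_c=0$ if $\alpha_k<\beta$, and that the summands of $\Delta(x_\beta)$, given by Lemma \ref{lem:coaction} with $\bl=0$, pairwise $\xi$-commute.

So $Z$ is a quantum affine space on the $x_\beta^N$, the projection $\pi:\Bt\to\B$ is the quotient by these elements, and $\Bt$ is a free $Z$-module of rank $\dim\B$. The ordered monomials with exponents $<N$ form a basis of $\B$.

\subsection{Active relations}\label{subsec:active}
Call $r\in\Gc_0$ \emph{active} if $\chi_r=\eps$. Let $\Lambda\subseteq\Z^\theta$ be the submonoid generated by the degrees of the active relations. For $\gamma,\gamma'\in\Lambda$ we have $q(\,\cdot\,,\gamma)=1$, hence
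\begin{equation}\label{eq:isotropic}
Q(\gamma)\equiv0,\qquad \langle\gamma,\gamma'\rangle\equiv0\pmod N.
\end{equation}
So $x_{ij}$ can be active only if $N=2$, and $x_{iij}$ only if $N=3$. The degree of an element of $\Gc_0$ is never a sum of two nonzero elements of $\Lambda$.

\begin{lem}\label{lem:Lambda} Let $\gamma\in\Lambda$.
\begin{enumerate}
\item[(a)] If $N>3$, then $\gamma=0$.
\item[(b)] If $N=3$, then each connected component of the support of $\gamma$ has two vertices, and the restriction of $\gamma$ to it has height divisible by $3$.
\item[(c)] If $N=2$, then $Q(\gamma)$ is even, and the support of $\gamma$ is not a set of four consecutive vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear. For (b), a generator of $\Lambda$ with support $\{i,i+1\}$ has height $3$ and is congruent to $\pm e_i$ modulo $3$, where $e_i=\alpha_i-\alpha_{i+1}$. Now $\langle e_i,e_{i+1}\rangle=-4$ and $\langle e_i,e_{i+2}\rangle=1$. By \eqref{eq:isotropic}, the supports of two generators are equal, or else disjoint and not adjacent.

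For (c), number the four vertices $1,\dots,4$. A generator supported on them is congruent modulo $2$ to $\alpha_1+\alpha_3$, $\alpha_1+\alpha_4$ or $\alpha_2+\alpha_4$. Its support lies accordingly in $\{1,2,3\}$, $\{1,4\}$ or $\{2,3,4\}$. The three classes have pairwise odd products, so only one of them occurs.
\end{proof}

\section{The obstructions}

Write $T_n(\alpha)$ for the component of degree $\alpha$ of $\Tor_n^{\B}(\k,\k)$. Its dual is the corresponding component of the Hochschild cohomology $H^n(\B,\k)$. As for any connected graded algebra, $T_1$ lives in the degrees of the generators and $T_2$ in the degrees of the relations $\Gc$.

The bar complex shows that $T_n(\alpha)$ depends only on the subalgebra generated by the $x_i$ with $i$ in the support of $\alpha$. It also shows that $T_n(\alpha)$ is unchanged when the product is twisted by a bicharacter. Such twists relate all the matrices \eqref{eq:braiding}. So, when computing $T_n(\alpha)$, we may assume that $q_{ij}=1$ for $|i-j|>1$, and we may reverse the Dynkin diagram.

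The first lemma is a standard use of the PBW filtration, cf.\ \cite{MPSW}.

\begin{lem}\label{lem:three}
If $T_3(\alpha)\ne0$, then $\alpha$ is a sum of three distinct positive roots, or $\alpha=N\beta+\beta'$ with $\beta,\beta'$ positive roots.
\end{lem}

\begin{proof}
Filter $\B$ by giving degree $h(2\theta-h)$ to the root vectors of height $h$. By strict concavity, the right hand sides of \eqref{eq:comm} have lower degree than the left hand sides. Hence the associated graded algebra is a twist of $\bigotimes_\beta\k[x_\beta]/(x_\beta^N)$, and its $\Tor$ bounds that of $\B$. For each factor, $\Tor_1$, $\Tor_2$ and $\Tor_3$ lie in degrees $\beta$, $N\beta$ and $(N+1)\beta$. Apply the K\"unneth formula.
\end{proof}

Fix $k\in\I$ and let $\B_k$ be the subalgebra generated by the $x_i$, $i\ne k$. The projection $\B\to\B_k$ gives the Radford decomposition $\B=K\#\B_k$. The algebra $K$ is generated by $W=(\ad_c\B_k)(x_k)$, because the product of $\B_k$ with the subalgebra generated by $W$ is a subalgebra containing $V$. Comparing Hilbert series, the degrees of $W$ are the roots whose support contains $k$, each with multiplicity one. Let $R$ be the kernel of the product $W\ot W\to K$; it is a $\B_k$-module.

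\begin{lem}\label{lem:shift}
If the coefficient of $\alpha_k$ in $\alpha$ is $1$, then $T_n(\alpha)\simeq\Tor_{n-1}^{\B_k}(\k,W)_\alpha$. If it is $2$, then $T_n(\alpha)\simeq\Tor_{n-2}^{\B_k}(\k,R)_\alpha$.
\end{lem}

\begin{proof}
For a $\B_k$-module $Y$ we have $\B\ot_{\B_k}Y=K\ot Y$ and $\Tor^\B(\k,K\ot Y)=\Tor^{\B_k}(\k,Y)$. The complex of $\B$-modules
\[
0\to K\ot R\to K\ot W\to K\to\k\to0
\]
is exact in $\alpha_k$-degrees at most $2$. The $\Tor$ groups of $K\ot R$, $K\ot W$ and $K$ are concentrated in $\alpha_k$-degrees $2$, $1$ and $0$. The claim follows from the long exact sequences.
\end{proof}

\begin{pro}\label{pro:tor}
$T_3(\alpha)=0$ for every $\alpha\in\Lambda$.
\end{pro}

\begin{proof}
We only use the properties of $\alpha$ listed in Lemma \ref{lem:Lambda}. The case $N>3$ is trivial.

Let $N=3$. In type $A_2$ and in positive heights divisible by $3$, the groups $T_0$ and $T_1$ vanish, and so does $T_3$ by Lemma \ref{lem:three}. The K\"unneth formula over the components of the support gives $T_3(\alpha)=0$.

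Let $N=2$, so that $Q$ is odd on the degrees of $T_1$ and even on those of $T_2$. Suppose that $T_3(\alpha)\ne0$, with $\alpha=\sum m_i\alpha_i$. Shrinking $\I$, we may assume that $m_1,m_\theta>0$.

\emph{Case 1: $m_k\le1$ for some $1<k<\theta$.} Let $\alpha'$ and $\alpha''$ be the restrictions of $\alpha$ to $\{1,\dots,k\}$ and $\{k,\dots,\theta\}$. Write $\B_k=\B'\ot\B''$, with $\B'$ generated by the $x_i$, $i<k$, and $\B''$ by the $x_i$, $i>k$.

If $m_k=0$, the K\"unneth formula gives $T_a(\alpha')\ot T_b(\alpha'')\ne0$ with $\{a,b\}=\{1,2\}$. Then $Q(\alpha)=Q(\alpha')+Q(\alpha'')$ is odd, a contradiction.

Let $m_k=1$. Up to a shift of degree, the $\B'\ot\B''$-module $W$ is a quotient of $(\ad_c\B')(x_k)\ot(\ad_c\B'')(x_k)$. Both have dimension $k(\theta-k+1)$, so they are isomorphic. Lemma \ref{lem:shift}, applied to $\alpha$, $\alpha'$ and $\alpha''$, and the K\"unneth formula give
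\[
T_3(\alpha)\simeq\bigoplus_{a+b=4}T_a(\alpha')\ot T_b(\alpha'').
\]
As $\alpha'$ and $\alpha''$ have height at least $2$, only $a=b=2$ contributes. Then $Q(\alpha)=Q(\alpha')+Q(\alpha'')-1$ is again odd.

From now on $m_k\ge2$ for $1<k<\theta$.

\emph{Case 2: $m_1=1$ or $m_\theta=1$.} Say $m_\theta=1$, and take $k=\theta$. The module $W$ has trivial composition factors, of degrees $(p,\theta)$. By Lemma \ref{lem:shift}, $\alpha=|r|+(p,\theta)$ for some $p$ and some $r\in\Gc$ not involving $x_\theta$. The support of $|r|$ must contain $2,\dots,\theta-1$, which rules out $r=x_{ij}$. If $r=x_\beta^2$, then $Q(\alpha)$ is odd. So $r=[x_{(i-1,i+1)},x_i]_c$ and $\theta\in\{4,5\}$. Lemma \ref{lem:Lambda}(c) excludes $\theta=4$. If $\theta=5$, then the coefficients of $\alpha$ are $1,2,3,2,1$ and $Q(\alpha)=3$, a contradiction.

\emph{Case 3: $m_i\ge2$ for all $i$.} By Lemma \ref{lem:three}, $\alpha$ is a sum of three roots. Two of them involve $\alpha_1$ and two involve $\alpha_\theta$, so one is $\beta=(1,\theta)$. The supports of the other two cover $\I$, so $\alpha-2\beta$ is a root or zero. As $Q(\alpha)$ is even, $\alpha=2\beta$ and $\theta\ge2$.

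Take $k=\theta$. Then $W$ has basis $w_p=x_{(p,\theta)}$, $p\in\I$. The homogeneous components of $R$ have dimension at most one, since $w_sw_p\neq0$ for $s>p$. Let $V'$ be the span of the $x_i$, $i<\theta$. By Lemma \ref{lem:shift}, $T_3(\alpha)$ is the homology in degree $\alpha$ of
\[
(\text{relations of }\B_\theta)\ot R\longrightarrow V'\ot R\longrightarrow R.
\]
The degrees of $R$ have nondecreasing coefficients, so the middle term in degree $2\beta$ is $x_1\ot R_{2\beta-\alpha_1}$. Now $w_2\ot w_2\in R$, and
\[
x_1\cdot(w_2\ot w_2)=w_1\ot w_2+q(\alpha_1,|w_2|)\,w_2\ot w_1
\]
is nonzero, so it spans $R_{2\beta-\alpha_1}$. Thus the middle term is spanned by the image of $x_1^2\ot(w_2\ot w_2)$, and $T_3(\alpha)=0$.
\end{proof}

\section{Cleft objects}

\subsection{A deformed product}
Consider linear forms $\sigma_\gamma$ on $\B\ot\B$, $\gamma\in\Lambda$, with $\sigma_\gamma$ supported in degree $\gamma$. We require that $\sigma_0=\eps\ot\eps$, and that $\sigma_\gamma(1,\cdot)=\sigma_\gamma(\cdot,1)=0$ for $\gamma\ne0$. We also regard them as forms on $\Bt\ot\Bt$ through $\pi$. On either algebra define, with the braided coproduct,
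\[
m_\gamma(a,b)=q(|a_{(2)}|,|b_{(1)}|)\,\sigma_\gamma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)},\qquad a*b=\sum_{\gamma\in\Lambda}m_\gamma(a,b).
\]
Here $m_0$ is the usual product and $m_\gamma$ lowers degrees by $\gamma$. So the sum is finite, $*$ is $H$-linear, and $1$ is a unit for $*$. By coassociativity,
\begin{equation}\label{eq:colinear}
\Delta\,m_\gamma(a,b)=q(|a_{(2)}|,|b_{(1)}|)\,m_\gamma(a_{(1)},b_{(1)})\ot a_{(2)}b_{(2)}.
\end{equation}
We write $y_i$ for $x_i$ when multiplying by $*$. Thus $y_{(i,l)}$ and $r(y)$ are computed with $*$.

\begin{lem}\label{lem:star}
Let a scalar $\tau_r$ be given for each active $r$. The $\sigma_\gamma$ can be chosen so that $*$ is associative on $\Bt$, and so that, for each active $r$, the form $\sigma_{|r|}$ depends only on $\tau_r$ and $\eps(r(y))=\tau_r$.
\end{lem}

\begin{proof}
Associativity means the vanishing of all the maps
\[
A_\alpha=\sum_{\gamma+\gamma'=\alpha}\big(m_\gamma(m_{\gamma'}\ot\id)-m_\gamma(\id\ot m_{\gamma'})\big),\qquad\alpha\in\Lambda.
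\]
From \eqref{eq:colinear} and $q(\,\cdot\,,\gamma')=1$ we see that $\Delta A_\alpha(a,b,c)$ equals
\[
q(|a_{(2)}|,|b_{(1)}|+|c_{(1)}|)\,q(|b_{(2)}|,|c_{(1)}|)\,A_\alpha(a_{(1)},b_{(1)},c_{(1)})\ot a_{(2)}b_{(2)}c_{(2)}.
\]
Hence $A_\alpha=0$ if and only if $\eps A_\alpha=0$. The form $\eps A_\alpha$ of $\Bt$ is the pull-back of that of $\B$, so it is enough to work in $\B$.

We proceed by induction on the height of $\alpha\ne0$. Let $O_\alpha$ be the part of $A_\alpha$ with $\gamma,\gamma'\neq0$. Then $\eps A_\alpha=\eps O_\alpha-\partial\sigma_\alpha$, where $\partial$ is the Hochschild differential. Recall from \cite{Ge} that if $\sum_{j<n}t^jm^{(j)}$ is associative modulo $t^n$, then the coefficient of $t^n$ in its associator is a Hochschild $3$-cocycle. Take for $m^{(j)}$ the sum of the $m_\gamma$ of height $j$ and separate homogeneous components. It follows that $\eps O_\alpha$ is a normalized $3$-cocycle of degree $\alpha$ with values in $\k$. By Proposition \ref{pro:tor} it is a coboundary, and this provides $\sigma_\alpha$.

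If $\alpha=|r|$ with $r$ active, then $O_\alpha=0$ and we may take for $\sigma_\alpha$ any normalized $2$-cocycle of degree $\alpha$. According to its type, $r$ contains with coefficient $1$ the word $x_ix_j$, $x_i^2x_j$ or $x_{i-1}x_ix_{i+1}x_i$. For $a,b$ in the augmentation ideal of $T(V)$, let $\sigma_\alpha(a,b)$ be $\tau_r$ times the coefficient of this word in $ab$. No proper factor of the word has the degree of an element of $\Gc$, so $\sigma_\alpha$ descends to $\B$. It is clearly a cocycle.

Finally, $\alpha$ is indecomposable in $\Lambda$. So for a word of degree $\alpha$ we have $\eps(y_{i_1}*\dots*y_{i_n})=\sigma_\alpha(x_{i_1},x_{i_2}\cdots x_{i_n})$. Hence $\eps(r(y))=\tau_r$.
\end{proof}

\subsection{The comodule algebras}

\begin{pro}\label{pro:cleft}
Let $\bl$ be admissible. There is an $H$-module algebra quotient $\mE$ of $T(V)$, with generators $y_i$, such that:
\begin{enumerate}
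\item[(a)] $r(y)=\lambda_r$ for all $r\in\Gc$;
\item[(b)] the resulting map $\B\to\gr\mE$ is bijective, where $\mE$ is filtered by word length;
\item[(c)] $\mA=\mE\#H$ is a right $\mH$-comodule algebra, with $\rho(y_i)=y_i\ot1+g_i\ot x_i$ and $\rho|_H=\Delta$.
\end{enumerate}
\end{pro}

\begin{proof}
We obtain $\mE$ as a quotient of $(\Bt,*)$. This algebra is generated by the $y_i$, and a word of degree $\alpha$ in the $y_i$ lies in $\bigoplus_{\gamma\in\Lambda}\Bt_{\alpha-\gamma}$.

\emph{Step 1: the relations in $\Gc_0$.} For $r\in\Gc_0$, the component of $r(y)$ of degree $|r|$ is $r(x)=0$. If $r$ is $x_{ij}$ or $x_{iij}$, the only other possible component is the constant one, which vanishes unless $r$ is active. Taking $\tau_r=\lambda_r$ we get $r(y)=\lambda_r$.

If $r=[x_{(i-1,i+1)},x_i]_c$, there may be one more component $c_ix_i^2$, coming from $\gamma=\alpha_{i-1}+\alpha_{i+1}$. The scalar $c_i$ is determined by $\lambda_{i-1,i+1}$, and it is zero unless $\chi_{i-1}\chi_{i+1}=\eps$. If $r$ is active, take $\tau_r=\nu_i-c_i\mu_{(i,i)}$. If not, $\nu_i=c_i\mu_{(i,i)}=0$. In both cases
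\begin{equation}\label{eq:nu}
r(y)=\nu_i+c_i(x_i^2-\mu_{(i,i)}).
\end{equation}

\emph{Step 2: the powers of root vectors.} We claim that
\begin{equation}\label{eq:powers}
y_{(i,l)}^N=x_{(i,l)}^N+\sum_{p=i}^lc_{ipl}\,x_{(p+1,l)}^N,
\end{equation}
with scalars $c_{ipl}$ that vanish unless $N\cdot(i,p)\in\Lambda$. By \eqref{eq:colinear}, the map $b\mapsto b_{(1)}g_{|b_{(2)}|}\ot b_{(2)}$ is an algebra map $(\Bt,*)\to\big((\Bt,*)\#H\big)\ot\Bt$. Apply Lemma \ref{lem:coaction} to the undeformed second factor. It shows that this map sends $y_{(i,l)}$ to $G+X$, where
\[
G=g_{(i,l)}\ot x_{(i,l)},\qquad X=\kappa\sum_{p=i}^ly_{(i,p)}g_{(p+1,l)}\ot x_{(p+1,l)}.
\]
By \eqref{eq:comm}, $GX=\xi XG$, so $(G+X)^N=G^N+X^N$. Now apply the linear map $\eps\ot\id$. We find that $y_{(i,l)}^N-x_{(i,l)}^N$ is a linear combination of the elements
\[
\eps\big(y_{(i,p_1)}*\dots*y_{(i,p_N)}\big)\,x_{(p_1+1,l)}\cdots x_{(p_N+1,l)},\qquad i\le p_1,\dots,p_N\le l.
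\]
Such an element vanishes unless $\gamma=\sum_s(i,p_s)$ belongs to $\Lambda$. We use Lemma \ref{lem:Lambda}. If $N>3$, this never happens. If $N=2$, then $p_1=p_2$, since otherwise $\gamma$ is congruent to a root modulo $2$. If $N=3$, the support of $\gamma$ is connected, so $\gamma=3\alpha_i+3\alpha_{i+1}$ and all the $p_s$ are equal. This proves \eqref{eq:powers}.

\emph{Step 3: the quotient.} Define recursively $\mu'_{(i,l)}=\mu_{(i,l)}-\sum_pc_{ipl}\,\mu'_{(p+1,l)}$, starting from $\mu'_{(l+1,l)}=\kappa^{-N}$. Then $\mu'_{(i,i)}=\mu_{(i,i)}$, and $\mu'_\beta=0$ unless $\chi_\beta^N=\eps$. In the latter case $x_\beta^N$ is central by \eqref{eq:Z}. So $x_\beta^N\mapsto\mu'_\beta$ is a character of $Z$, and
\[
J=\sum_\beta\Bt\,(x_\beta^N-\mu'_\beta)=\sum_\beta(x_\beta^N-\mu'_\beta)\,\Bt
\]
is an $H$-stable subspace of codimension $\dim\B$.

Since $\Delta(Z)\subseteq Z\ot Z$ and $\pi|_Z=\eps$, we have $z*b=zb$ and $b*z=bz$ for $z\in Z$, $b\in\Bt$. Hence $J$ is also an ideal for $*$. Put $\mE=(\Bt,*)/J$. Then (a) follows from Step 1, in particular \eqref{eq:nu}, and from \eqref{eq:powers}. Part (b) follows by dimension.

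By \eqref{eq:colinear}, the coproduct of $\Bt\#H$, followed by the projection to $\mH$ on the second factor, makes $(\Bt,*)\#H$ an $\mH$-comodule algebra. The ideal $J\#H$ is generated by the coinvariant elements $x_\beta^N-\mu'_\beta$. This gives (c).
\end{proof}

\section{Liftings}

\subsection{The cocycle}\label{subsec:cocycle}
Let $\bl$, $\mE$ and $\mA$ be as in Proposition \ref{pro:cleft}. By (b), the decreasing monomials in the $y_{(i,l)}$ with exponents $<N$ form a basis of $\mE$. Let $f:\mE\to\k$ be the coefficient of $1$. The basis consists of weight vectors, so $f$ is $H$-linear. In particular,
\begin{equation}\label{eq:f}
f\text{ vanishes on words of degree }\alpha\text{ whenever }Q(\alpha)\not\equiv0\pmod N.
\end{equation}

The map $\big((f\ot\eps)\ot\id\big)\rho:\mA\to\mH$ is $\mH$-colinear and $H$-bilinear, and it sends $y_i$ to $x_i$. It is filtered and induces the identity on $\gr\mA=\mH$, so it is bijective. We use it to identify $\mA$ with $\mH$, and we write $\bullet$ for the product of $\mA$.

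Put $\sigma(u,v)=\eps(u\bullet v)$. Colinearity gives $u\bullet v=\sigma(u_{(1)},v_{(1)})u_{(2)}v_{(2)}$, and then associativity gives the cocycle identity for $\sigma$. The form $\sigma$ agrees with $\eps\ot\eps$ when one argument is in $H$. In particular it does so in degree zero, hence it is convolution invertible. Thus $\sigma$ is a Hopf $2$-cocycle and $\mA$ is a cleft object.

The cocycle deformation $\mH_\sigma$ is the coalgebra $\mH$ with the product
\[
u\cdot v=\sigma(u_{(1)},v_{(1)})\,u_{(2)}v_{(2)}\,\sigma^{-1}(u_{(3)},v_{(3)});
\]
it is a Hopf algebra \cite{Do}. This product differs from $uv$ by terms of lower degree, and equals $uv$ if $u$ or $v$ is in $H$. As $\mH$ is coradically graded, $\mH_\sigma$ is a lifting of $V$. The assignment $a_i\mapsto x_i$ and $\id_H$ define a surjective Hopf algebra map $\mT\to\mH_\sigma$.

The formulae for the two products show that $\Delta:\mA\to\mH_\sigma\ot\mA$ is an algebra map. Its restriction to $\mE$ is induced by the algebra map
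\begin{equation}\label{eq:delta}
\delta:T(V)\to\mT\ot\mE,\qquad\delta(x_i)=a_i\ot1+g_i\ot y_i.
\end{equation}
Since $r(y)=\lambda_r$, we conclude that
\begin{equation}\label{eq:master}
(\id\ot f)\,\delta(r)=\lambda_r\quad\text{holds in }\mH_\sigma,\text{ for all }r\in\Gc.
\end{equation}

\subsection{The relations}

\begin{pro}\label{pro:lift}
The map $\mT\to\mH_\sigma$ induces an isomorphism $\ug(\bl)\simeq\mH_\sigma$.
\end{pro}

\begin{proof}
We make \eqref{eq:master} explicit. The elements $r=x_{ij},x_{iij}$ are primitive in $T(V)$, so $\delta(r)=r(a)\ot1+g_r\ot\lambda_r$. This gives \eqref{eq:rel1} and \eqref{eq:rel2}.

Let $r=x_{(i,l)}^N$ and $w_s=y_{(s,l)}$. By Lemma \ref{lem:coaction}, \eqref{eq:master} reads
\begin{equation}\label{eq:expand}
\kappa^N\sum_{i\le s_1,\dots,s_N\le l+1}f(w_{s_1}\cdots w_{s_N})\;t_{s_1-1}\cdots t_{s_N-1}=\mu_{(i,l)}.
\end{equation}
Since $w_s^N=\mu_{(s,l)}$, the terms with all indices equal add up to
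\[
\mu_{(i,l)}g_{(i,l)}^N+\sum_{i\le p<l}C_p\,\mu_{(p+1,l)}\,\zeta_{(i,p)}^Ng_{(p+1,l)}^N+\zeta_{(i,l)}^N.
\]
To obtain \eqref{eq:rel4}, we show that the other terms add up to $\varsigma_{(i,l)}$.

If $N>3$, then $\Lambda=0$ and $\mE$ is a quotient of $\Bt$. By \eqref{eq:comm}, each remaining product of the $w_s$ is a multiple of a nonconstant basis monomial, so $f$ kills it. If $N=2$, the degree of $w_sw_{s'}$, $s\ne s'$, is congruent to a root modulo $2$, and \eqref{eq:f} applies.

Let $N=3$. If exactly two indices are equal, the degree of the product is congruent modulo $3$ to a root or its negative, and \eqref{eq:f} applies again. If the indices are distinct, sort the factors into decreasing order by Lemma \ref{lem:N=3}. The sorted monomial is killed by $f$. A correction appears only when some $w_sw_{s+1}$, $s<l$, is transposed. It is a multiple of the product of $w_{s+2}^2$ with the third factor. By the previous case, $f$ kills it unless the third factor is $w_{s+2}$. So the only values that can be nonzero are, for $i\le s<l$,
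\begin{gather*}
f(w_sw_{s+1}w_{s+2})=f(w_{s+2}w_sw_{s+1})=b_s,\\
f(w_sw_{s+2}w_{s+1})=\chi_{(s+2,l)}(g_{(s,l)})\,b_s,
\end{gather*}
where $b_s=\kappa^2\lambda_{s+1,s+1,s}\,\chi_{s+1}(g_{(s+2,l)})\,\mu_{(s+2,l)}$. With $p=s-1$, their contribution to \eqref{eq:expand} is \eqref{eq:varsigma}.

Finally, let $N=2$ and $r=[x_{(1,3)},x_2]_c$, after shifting indices. Expand $\delta(r)$ by Lemma \ref{lem:coaction}. The second tensor factors have degree $0$, $|r|$, $2\alpha_2+\alpha_3$ or a root. By \eqref{eq:f} only the first two survive, so \eqref{eq:master} reads
\[
[\zeta_{(1,3)},a_2]_c+\nu_2g_r=\nu_2.
\]
Here $\zeta_{(1,3)}=a_{(1,3)}+2q_{12}\lambda_{13}a_2g_1g_3$. If $\lambda_{13}\neq0$, then $q_{21}q_{23}=1$, so $\chi_2(g_1g_3)=1$ and $\chi_2(g_{(1,3)})=-1$. Hence the bracket is $[a_{(1,3)},a_2]_c+4q_{12}\lambda_{13}a_2^2g_1g_3$. As $a_2^2=\mu_{(2,2)}(1-g_2^2)$ by \eqref{eq:rel4}, we get \eqref{eq:rel3}.

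We now have a surjection $\ug(\bl)\to\mH_\sigma$. Filter $\ug(\bl)$ by the degree in the $a_i$. The leading terms of its relations are the elements of $\Gc$. So there are surjections $\mH\to\gr\ug(\bl)\to\gr\mH_\sigma=\mH$ whose composite is the identity. Both are therefore bijective, and so is $\ug(\bl)\to\mH_\sigma$.
\end{proof}

\subsection{Exhaustion}
Let $L$ be a lifting of $V$. By \cite[2.4]{AV}, there is a surjective Hopf algebra map $\phi:\mT\to L$ which is the identity on $H$ and maps $H\oplus V\#H$ bijectively onto the term $L_1$ of the coradical filtration.

\begin{lem}\label{lem:skew}
Let $r\in\Gc$, and let $z\in L$ be an element of weight $\chi_r$ with $\Delta(z)=z\ot1+g_r\ot z$. Then $z\in\k(1-g_r)$, and $z=0$ if $\chi_r\ne\eps$.
\end{lem}

\begin{proof}
Write $g=g_r$ and $\chi=\chi_r$. We have $z\in L_1\simeq H\oplus V\#H$, and both components of $z$ satisfy the hypotheses. The second one is then a combination of those $a_i$ with $g_i=g$. Conjugation by $g$ multiplies it both by $\xi$ and by $\chi(g)$, so it is zero by \eqref{eq:notxi}. Thus $z\in H$, and $z\in\k(1-g)$ because $H$ is cosemisimple.

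Suppose that $z=1-g\ne0$ and $\chi\ne\eps$. The equality $hz=\chi(h_{(1)})zh_{(2)}$ reads
\[
h-\chi(h_{(1)})h_{(2)}=hg-\chi(h_{(1)})gh_{(2)}.
\]
Choose a simple subcoalgebra $C$ of $H$ and $h\in C$ with $\chi(h)\ne\eps(h)$. The left side is a nonzero element of $C$ and the right side lies in $Cg+gC$. So $C=Cg$ or $C=gC$. All powers of $g$ then lie in the finite-dimensional space $\Ss(C)C+C\Ss(C)$, where $\Ss$ is the antipode. Hence $g$ has finite order $n\ge2$.

Up to sign, the minimal polynomial of $z$ is $(1-t)^n-1$. As $z^k$ has weight $\chi^k$, the terms of weight $\chi^n$ in $(1-z)^n-1=0$ already add up to zero. By minimality they are all the terms. The coefficient of $t^{n-1}$ is nonzero, so $\chi^{n-1}=\chi^n$, a contradiction.
\end{proof}

\begin{pro}\label{pro:exhaust}
There is an admissible and normalized $\bl$ such that $\phi$ induces an isomorphism $\ug(\bl)\simeq L$.
\end{pro}

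\begin{proof}
Let $P_r(\bl)\in\mT$ be the left side minus the right side of the relation attached to $r$. It has weight $\chi_r$ and leading term $r$. Apart from the summand $-\lambda_r(1-g_r)$, it only involves parameters of relations of smaller height.

We choose the parameters by induction on the height. Suppose that $\bl$ is admissible, normalized and zero in heights $\ge n$, and that $\phi(P_r(\bl))=0$ for all $r$ of height $<n$. Let $F\subset\mT$ be the part of degree $<n$, and let $I$ be the kernel of $F\to\ug(\bl)$.

Since $\gr\ug(\bl)=\mH$, the leading term of an element of $I$ lies in the ideal generated by the $r\in\Gc$ of height $<n$. Subtracting the corresponding combination of the $P_r(\bl)$ lowers the degree. By iteration, $I$ lies in the ideal generated by these $P_r(\bl)$. Hence $\phi(I)=0$.

Let $r$ have height $n$ and put $P=P_r(\bl)$. The element $\Delta(P)-P\ot1-g_r\ot P$ belongs to $F\ot F$. It vanishes in $\ug(\bl)\ot\ug(\bl)$, because $\ug(\bl)$ is a Hopf algebra quotient of $\mT$. So it lies in $I\ot F+F\ot I$, and $\phi\ot\phi$ kills it. By Lemma \ref{lem:skew}, $\phi(P)=c_r(1-g_r)$, where we can take $c_r=0$ if $\chi_r\ne\eps$ or $g_r=1$. Setting $\lambda_r=c_r$ for all $r$ of height $n$ completes the inductive step.

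We end up with a surjective Hopf algebra map $\ug(\bl)\to L$ that is injective on $\ug(\bl)_1=H\oplus V\#H$. A coalgebra map that is injective on this term of the coradical filtration is injective \cite[Theorem 5.3.1]{Mo}.
\end{proof}

\section{Technical identities}\label{sec:technical}

The two lemmas below are direct calculations and do not depend on the results above. Let $\bl$ be admissible, and let $\mE$ be any $H$-module algebra quotient of $T(V)$ whose generators $y_i$ satisfy $r(y)=\lambda_r$ for $r\in\Gc_0$. Recall \eqref{eq:empty} and \eqref{eq:delta}.

\begin{lem}\label{lem:coaction}
For $i\le l$,
\[
\delta(x_{(i,l)})=\kappa\sum_{p=i-1}^l\zeta_{(i,p)}\,g_{(p+1,l)}\ot y_{(p+1,l)}.
\]
\end{lem}

\begin{proof}
We first check that, for $i+2\le j\le l+1$,
\begin{equation}\label{eq:column}
[y_i,y_{(j,l)}]_c=\sum_{s\ge0,\ j+2s\le l}d_{ij}(s)\,y_{(j+2s+1,l)}.
\end{equation}
Both sides vanish if $N>2$ or $j=l+1$. Let $N=2$, so that $\kappa=2$. For $j=l$ both sides equal $\lambda_{il}$. For $j<l$ put $w=y_{(j+1,l)}$. As $[y_i,\cdot\,]_c$ is a skew derivation,
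\[
[y_i,[y_j,w]_c]_c=\lambda_{ij}\big(1-q(\alpha_i+\alpha_j,|w|)\big)w+q_{ij}[y_j,[y_i,w]_c]_c.
\]
If $\lambda_{ij}\ne0$, then $q(\alpha_i+\alpha_j,|w|)=\xi^{\langle\alpha_i+\alpha_j,|w|\rangle}=-1$. So the first term is $d_{ij}(0)w$. By descending induction on $j$, applied twice, the second term is the rest of \eqref{eq:column}.

We prove the lemma by descending induction on $i$, the case $i=l$ being clear. For $i<l$ we take the bracket of $a_i\ot1+g_i\ot y_i$ with each summand $\kappa\,\zeta_{(i+1,p)}g_{(p+1,l)}\ot y_{(p+1,l)}$ of $\delta(x_{(i+1,l)})$. The summand $p=i$ gives
\[
g_{(i,l)}\ot y_{(i,l)}+\kappa\,a_ig_{(i+1,l)}\ot y_{(i+1,l)}.
\]
A summand with $p>i$ gives
\begin{multline*}
\kappa\,[a_i,\zeta_{(i+1,p)}]_c\,g_{(p+1,l)}\ot y_{(p+1,l)}\\
+\kappa\,\chi_{(i+1,p)}(g_i)\,\zeta_{(i+1,p)}\,g_ig_{(p+1,l)}\ot[y_i,y_{(p+1,l)}]_c.
\end{multline*}
Insert \eqref{eq:column} with $j=p+1$. By \eqref{eq:zeta}, the coefficient of $y_{(n+1,l)}$ becomes $\kappa\,\zeta_{(i,n)}g_{(n+1,l)}$.
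\end{proof}

\begin{lem}\label{lem:N=3}
Let $N=3$, fix $l$, and put $w_s=y_{(s,l)}$. For $s<l$ and $s+2\le s'\le l+1$,
\[
[w_s,w_{s'}]_c=0,\qquad [w_s,w_{s+1}]_c=\kappa^2\lambda_{s+1,s+1,s}\,\chi_{s+1}(g_{(s+2,l)})\,w_{s+2}^2.
\]
\end{lem}

\begin{proof}
Put $u=y_s$, $v=y_{s+1}$, $w=w_{s+2}$ and $\lambda=\lambda_{s+1,s+1,s}$. Write $q_{uv}=q(|u|,|v|)$, and so on. Expanding gives $[[u,v]_c,v]_c=\xi q_{uv}^2[v,[v,u]_c]_c$. If $\lambda\neq0$, then $\xi q_{uv}^2=(\chi_s\chi_{s+1}^2)(g_s)=1$. So in any case $[[u,v]_c,v]_c=\lambda$, which settles $s=l-1$.

Let $s<l-1$ and argue by descending induction. We have $[u,w_j]_c=0$ for $j\ge s+2$. So $[w_s,w_{s'}]_c=[u,[w_{s+1},w_{s'}]_c]_c$ by \eqref{eq:jacobi}. The inner bracket is a multiple of $w_{s+3}^2$, and the first identity follows.

Next, $w_s=[u,[v,w]_c]_c=[[u,v]_c,w]_c$. Apply \eqref{eq:jacobi} to the triples $([u,v]_c,v,w)$ and $(u,v,[v,w]_c)$, and add. The result is
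\[
[[[u,v]_c,v]_c,w]_c-[u,[v,[v,w]_c]_c]_c=(1+\xi)\,q_{vw}\,[w_s,v]_c.
\]
The element $[v,[v,w]_c]_c$ is a multiple of $w_{s+3}$, because $y_{s+1,s+1,s+2}$ is a scalar and $[v,w_{s+3}]_c=0$. So the second term on the left vanishes. If $\lambda\ne0$, then $q_{wu}q_{wv}^2=1$, and hence $q_{uw}q_{vw}^2=\xi$. The first term is thus $\lambda(1-\xi)w$, and we get $[w_s,v]_c=\kappa\lambda q_{wv}w$. As $[w_s,w]_c=0$, a last use of \eqref{eq:jacobi} gives
\[
[w_s,w_{s+1}]_c=[[w_s,v]_c,w]_c=\kappa\lambda q_{wv}(1-\xi q_{uw}q_{vw}^2)\,w^2=\kappa^2\lambda q_{wv}\,w^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{AAGMV}

\bibitem[AAG]{AAG} N. Andruskiewitsch, I. Angiono, A. Garc\'ia Iglesias, \emph{Liftings of Nichols algebras of diagonal type I. Cartan type A}, Int. Math. Res. Not. (2017), 2793--2884. Numbering as in arXiv:1509.01622.

\bibitem[AAGMV]{AAGMV} N. Andruskiewitsch, I. Angiono, A. Garc\'ia Iglesias, A. Masuoka, C. Vay, \emph{Lifting via cocycle deformation}, J. Pure Appl. Algebra \textbf{218} (2014), 684--703.

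\bibitem[AD]{AD} N. Andruskiewitsch, S. D\u asc\u alescu, \emph{On finite quantum groups at $-1$}, Algebr. Represent. Theory \textbf{8} (2005), 11--34.

\bibitem[AS]{AS} N. Andruskiewitsch, H.-J. Schneider, \emph{Pointed Hopf algebras}, in: New directions in Hopf algebras, MSRI Publ. \textbf{43}, Cambridge Univ. Press (2002), 1--68.

\bibitem[AV]{AV} N. Andruskiewitsch, C. Vay, \emph{Finite dimensional Hopf algebras over the dual group algebra of the symmetric group in three letters}, Comm. Algebra \textbf{39} (2011), 4507--4517.

\bibitem[An]{An} I. Angiono, \emph{Distinguished pre-Nichols algebras}, Transform. Groups \textbf{21} (2016), 1--33.

\bibitem[AAM]{AAM} I. Angiono, A. Ardizzoni, C. Menini, \emph{Cohomology and coquasi-bialgebras in the category of Yetter-Drinfeld modules}, arXiv:1509.04844.

\bibitem[AG]{AG} I. Angiono, A. Garc\'ia Iglesias, \emph{Liftings of Nichols algebras of diagonal type II. All liftings are cocycle deformations}, Selecta Math. \textbf{25} (2019); arXiv:1605.03113.

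\bibitem[BGM]{BGM} D. Bagio, G. A. Garc\'ia, O. M\'arquez, \emph{A geometric realization of liftings of Cartan type}, arXiv:2512.17000.

\bibitem[BDR]{BDR} M. Beattie, S. D\u asc\u alescu, \c S. Raianu, \emph{Lifting of Nichols algebras of type $B_2$}, Israel J. Math. \textbf{132} (2002), 1--28.

\bibitem[Do]{Do} Y. Doi, \emph{Braided bialgebras and quadratic bialgebras}, Comm. Algebra \textbf{21} (1993), 1731--1749.

\bibitem[Ge]{Ge} M. Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. \textbf{79} (1964), 59--103.

\bibitem[GM]{GM} L. Grunenfelder, M. Mastnak, \emph{Pointed and copointed Hopf algebras as cocycle deformations}, arXiv:0709.0120.

\bibitem[He]{He} M. Helbig, \emph{On the lifting of Nichols algebras}, Comm. Algebra \textbf{40} (2012), 3317--3351.

\bibitem[MPSW]{MPSW} M. Mastnak, J. Pevtsova, P. Schauenburg, S. Witherspoon, \emph{Cohomology of finite-dimensional pointed Hopf algebras}, Proc. Lond. Math. Soc. \textbf{100} (2010), 377--404.

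\bibitem[MW]{MW} M. Mastnak, S. Witherspoon, \emph{Bialgebra cohomology, pointed Hopf algebras, and deformations}, J. Pure Appl. Algebra \textbf{213} (2009), 1399--1417.

\bibitem[Ma]{Ma} A. Masuoka, \emph{Abelian and non-abelian second cohomologies of quantized enveloping algebras}, J. Algebra \textbf{320} (2008), 1--47.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS \textbf{82}, Amer. Math. Soc. (1993).

\bibitem[Sa]{Sa} J. I. S\'anchez, \emph{Hopf 2-cocycles of type $A_2$}, arXiv:2508.06648.

\end{thebibliography}
\end{document}
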